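\documentclass[a4paper,11pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{te}{Theorem}[section]
\newtheorem{lem}[te]{Lemma}
\newtheorem{co}[te]{Corollary}
\theoremstyle{definition}
\newtheorem{re}[te]{Remark}
\newtheorem{ex}[te]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\rx}{\mathcal{R}_X}
\newcommand{\tM}{\widetilde{M}}
\newcommand{\gen}[1]{\langle #1\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hom}{Hom}

\title{Eigenvalues and the Tutte polynomial\\ of a toric arrangement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Moci's theorem on the multiplicity Tutte polynomial $M(x,y)$: it obeys a deletion-restriction recursion, its coefficients are nonnegative, and it determines the characteristic and Poincar\'e polynomials of a toric arrangement. The two substantial steps become statements about eigenvalues. Positivity comes from diagonalizing a family of commuting projections. The Poincar\'e polynomial comes from the power map $t\mapsto t^k$, whose eigenvalues break the deletion-restriction sequence into short exact sequences.
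\end{abstract}

\section{Introduction}

A finite list $X$ of characters of an $n$-dimensional complex torus cuts out a \emph{toric arrangement}. Intersections of its hypersurfaces may be disconnected, and the matroid of $X$ does not record their components. To account for them, Moci \cite{Mo} introduced the \emph{multiplicity Tutte polynomial} $M_X(x,y)$, now also called the arithmetic Tutte polynomial. His main result \cite[Theorems 3.4, 3.5, 5.6, 5.11]{Mo} has four parts. The polynomial satisfies deletion-restriction (Theorem \ref{rec}) and has nonnegative coefficients (Theorem \ref{pos}). Moreover, when $X$ has rank $n$, the characteristic polynomial of the arrangement and the Poincar\'e polynomial of its complement are
$$\chi(q)=(-1)^nM_X(1-q,0),\qquad P(q)=q^nM_X\left(\frac{2q+1}{q},0\right)$$
(Theorems \ref{cha} and \ref{poi}). We prove all four parts, for lists in any finitely generated abelian group. The applications in \cite{Mo} to zonotopes and Dahmen-Micchelli spaces are neither used nor discussed.

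The difficulty in positivity lies in the lists at which the recursion stops. In \cite{Mo} these are treated by counting integer points in the faces of a parallelepiped. Further proofs were given by D'Adderio and Moci \cite{DM}, by Br\"and\'en and Moci \cite{BM}, and by Backman and Lenz \cite{BL}. They work with axioms on the multiplicity, which must then be verified for lists. The closest to ours is \cite{BM}: it factors the polynomial of such a list, and identifies the two factors by inclusion-exclusion, one in a zonotope and the other in a dual group. We replace all of this by one trace formula (Lemma \ref{tra}).

The difficulty in the formula for $P(q)$ is topological. In \cite{Mo} it is deduced from the computation of the cohomology by De Concini and Procesi \cite{DP}, which uses the algebraic de Rham complex. Other approaches use a spectral sequence and mixed Hodge theory (Looijenga \cite{Lo}, see also \cite{Du}), or homotopy types of compactified unions of subtori (\cite{De}, \cite{MP}). Liu, Tran and Yoshinaga \cite{LTY} argue by deletion-restriction, in greater generality, and control the long exact sequence by constructing cycles that generate the homology. We follow the same induction, but need no cycles: the relevant map is zero because the power map has different eigenvalues on its source and on its target (Lemma \ref{eig}). This is an elementary substitute for the weight argument of \cite{Lo} and \cite{Du}. The idea of using the power map in place of weights comes from the work of Totaro \cite{To} and Weber \cite{We} on toric varieties. We are not aware of an earlier use of it for the present problem.

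The other two parts are easy, and we claim nothing new for them. The recursion is proved as in \cite{Mo}, and $\chi(q)$ is computed by counting torsion points, as in \cite{ERS}. Apart from basic algebra, the only results we use without proof are the textbook properties of cohomology listed in Section \ref{sPo}.

\section{Multiplicities and their Tutte polynomial}

Throughout, $\Gamma$ is a finitely generated abelian group of rank $n$, with torsion subgroup $\Gamma_t$, and $X$ is a finite list of elements of $\Gamma$. For a sublist $A\subseteq X$, let $r(A)$ be the rank of the subgroup $\gen{A}$, and let $\Gamma_A$ be the group of the elements having a positive multiple in $\gen{A}$. The \emph{multiplicity} of $A$ is
$$m(A)\doteq\big[\Gamma_A:\gen{A}\big].$$
Thus $\Gamma/\gen{A}$ is the product of a finite group of order $m(A)$ and of $\Z^{n-r(A)}$. Moci's polynomial is
$$M_X(x,y)\doteq\sum_{A\subseteq X}m(A)(x-1)^{r(X)-r(A)}(y-1)^{|A|-r(A)}.$$
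Since deleting an element may lower the rank, it is convenient to use also
$$\tM_X(x,y)\doteq(x-1)^{n-r(X)}M_X(x,y).$$
The two polynomials agree when $r(X)=n$, which is assumed for toric arrangements in \cite{Mo}.

\section{Recursion and positivity}

\subsection{Deletion and restriction}

Given $\lambda\in X$, we write $X_1$ for the list $X\setminus\{\lambda\}$ in $\Gamma$, and $X_2$ for the image of $X_1$ in $\Gamma/\gen{\lambda}$.

\begin{te}\label{rec}
We have
$$\tM_X=\begin{cases}\tM_{X_1}+\tM_{X_2}&\text{if }\lambda\notin\Gamma_t,\\ \tM_{X_1}+(y-1)\tM_{X_2}&\text{if }\lambda\in\Gamma_t.\end{cases}$$
In particular, if $\lambda\notin\Gamma_t$ and $r(X_1)=r(X)$, then
$$M_X=M_{X_1}+M_{X_2}.$$
\end{te}

\begin{proof}
The sublists avoiding $\lambda$ contribute $\tM_{X_1}$. A sublist $A$ containing $\lambda$ corresponds to the image $\overline{A}\subseteq X_2$ of $A\setminus\{\lambda\}$, and
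$$\Gamma/\gen{A}\simeq\big(\Gamma/\gen{\lambda}\big)/\gen{\overline{A}}.$$
So $A$ and $\overline{A}$ have the same multiplicity and give the same power of $x-1$. The exponents of $y-1$ differ by $1-r(\{\lambda\})$. This proves the first formula. If $r(X_1)=r(X)$, the factor $\tM/M$ is the same for the three lists, and we may cancel it.
\end{proof}

\begin{re}
The arXiv version of \cite{Mo} asks for $\lambda\neq0$ instead of $\lambda\notin\Gamma_t$. The second condition is the right one: for $X=\{1\}$ in $\Z/2\Z$ we have $M_X=y+1$, while $M_{X_1}+M_{X_2}=3$. So the lists at which the recursion stops may contain nonzero torsion elements.
\end{re}

\subsection{Commuting projections}

\begin{lem}\label{tra}
Let $X=B\sqcup L$, where $B$ is linearly independent and $L\subseteq\Gamma_t$. Then $M_X(x,y)$ is a sum of $m(B)$ monomials $x^iy^j$.
\end{lem}

\begin{proof}
In $\Gamma\otimes\Q$, each $\gamma\in\Gamma_B$ has a unique expression $\sum_{b\in B}\gamma_b\,b$ with $\gamma_b\in\Q$. Hence each element $g$ of the finite group $G\doteq\Gamma_B/\gen{B}$ has coordinates $g_b\in\Q/\Z$. On the space of functions $f:G\to\Q$ we define a projection for each $b\in B$ and for each $l\in L$:
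$$(P_bf)(g)\doteq\begin{cases}f(g)&\text{if }g_b=0,\\0&\text{otherwise,}\end{cases}\qquad (P_lf)(g)\doteq\frac{1}{|\gen{l}|}\sum_{h\in\gen{l}}f(g+h).$$
They all commute, because translation by a torsion element of $\Gamma$ does not change the coordinates.

For $A\subseteq X$, the product
$$P^A\doteq\prod_{b\in B\setminus A}P_b\prod_{l\in L\cap A}P_l$$
projects onto the functions that are invariant under $\gen{L\cap A}$ and supported on the subgroup $\{g\mid g_b=0\ \forall b\in B\setminus A\}$. This subgroup is $\Gamma_A/\gen{B\cap A}$, since $\Gamma_A=\{\gamma\in\Gamma_B\mid\gamma_b=0\ \forall b\in B\setminus A\}$. So the image of $P^A$ is the space of functions on $\Gamma_A/\gen{A}$, and $\tr P^A=m(A)$. As $r(X)-r(A)=|B\setminus A|$ and $|A|-r(A)=|L\cap A|$, the definition of $M_X$ reads
$$M_X(x,y)=\tr\left(\prod_{b\in B}\big(1+(x-1)P_b\big)\prod_{l\in L}\big(1+(y-1)P_l\big)\right).$$
Commuting projections have a common eigenbasis. In this basis every factor is diagonal, with entries $1$ and $x$, or $1$ and $y$.
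\end{proof}

\begin{te}\label{pos}
The coefficients of $M_X(x,y)$ are nonnegative integers.
\end{te}

\begin{proof}
If some $\lambda\in X$ satisfies $\lambda\notin\Gamma_t$ and $r(X_1)=r(X)$, apply Theorem \ref{rec} and induction on $|X|$. Otherwise the non-torsion elements of $X$ are linearly independent, and Lemma \ref{tra} applies.
\end{proof}

\begin{ex}
In $\Gamma=\Z\times\Z/2\Z$, let $X$ consist of $b=(2,1)$ and $l=(0,1)$. Then $G\simeq\Z/4\Z$, the operator $P_b$ keeps the values at $0$ and $2$, and $P_l$ averages over the cosets of $\{0,2\}$. The eigenvectors
$$\delta_0+\delta_2,\qquad\delta_0-\delta_2,\qquad\delta_1+\delta_3,\qquad\delta_1-\delta_3$$
give the four terms of $M_X(x,y)=xy+x+y+1$.
\end{ex}

\section{Application to toric arrangements}

\subsection{Layers}

Let $T\doteq\Hom(\Gamma,\C^*)$, and view the elements of $\Gamma$ as characters of $T$. For $\lambda\in X$ and $A\subseteq X$ we set
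$$H_\lambda\doteq\ker\lambda,\qquad H_A\doteq\bigcap_{\lambda\in A}H_\lambda,\qquad Z_X\doteq\bigcup_{\lambda\in X}H_\lambda,\qquad\rx\doteq T\setminus Z_X,$$
with $H_\emptyset=T$. The \emph{layers} are the connected components of the groups $H_A$. Ordered by reverse inclusion, they form a poset $\mathcal{C}(X)$. Note that
\begin{equation}\label{HA}
H_A=\Hom\big(\Gamma/\gen{A},\C^*\big)\simeq\big(\text{a group of order }m(A)\big)\times(\C^*)^{n-r(A)}.
\end{equation}
We call a positive integer $N$ \emph{admissible} for $X$ if it is divisible by $m(A)$ for every $A\subseteq X$.

\subsection{The characteristic polynomial}

Let $\mu$ be the M\"obius function of $\mathcal{C}(X)$, and let $T_C$ be the component of $T$ in which the layer $C$ lies. The characteristic polynomial is
$$\chi(q)\doteq\sum_{C\in\mathcal{C}(X)}\mu(T_C,C)\,q^{\dim C}.$$
Here we suppose that $X$ has no torsion elements, so that each $H_\lambda$ is a hypersurface. This holds in \cite{Mo}, where $X$ consists of nonzero vectors of a lattice $\Lambda\subseteq\Gamma$.

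\begin{te}\label{cha}
$$\chi(q)=(-1)^n\tM_X(1-q,0).$$
\end{te}

\begin{proof}
The layers through a point $t\in T$ form an interval of $\mathcal{C}(X)$. Its minimum is the component of $T$ through $t$, and its maximum is the component through $t$ of the intersection of all the $H_\lambda$ containing $t$. These coincide exactly when $t\in\rx$. Hence
$$\sum_{C\ni t}\mu(T_C,C)=\sum_{A:\ t\in H_A}(-1)^{|A|},$$
both sides being $1$ on $\rx$ and $0$ elsewhere. Let $N$ be admissible, and sum over the points with $t^N=1$. By \eqref{HA}, each layer $C$ contains $N^{\dim C}$ of them, so
$$\chi(N)=\sum_{A\subseteq X}(-1)^{|A|}m(A)N^{n-r(A)}=(-1)^n\tM_X(1-N,0).$$
This holds for infinitely many $N$.
\end{proof}

\subsection{The Poincar\'e polynomial}\label{sPo}

Now $X$ is again an arbitrary list. We use cohomology with compact supports and rational coefficients. Besides the K\"unneth formula, we need the following facts (see \cite[Chapters II and V]{Br}). In them $Y$ is a locally compact Hausdorff space and $Z'\subseteq Z$ are closed subsets.
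\begin{enumerate}
\item Proper maps of pairs induce pullbacks on $H_c^*(Y,Z)$, and proper maps of triples commute with the exact sequence
$$\cdots\to H_c^j(Y,Z)\to H_c^j(Y,Z')\to H_c^j(Z,Z')\to H_c^{j+1}(Y,Z)\to\cdots$$
\item (Excision) $H_c^j(Y,Z)\simeq H_c^j(Y\setminus Z)$, compatibly with restriction to closed subspaces of $Y$.
\item (Poincar\'e duality) $H_c^j(U)\simeq H_{d-j}(U)$ for an oriented $d$-manifold $U$.
\end{enumerate}

Fix an admissible $N$, put $k\doteq N+1\geq2$, and consider the power map
$$F:T\to T,\qquad t\mapsto t^k.$$
It need not preserve $\rx$. But it is proper and maps each subgroup $H_\lambda$ into itself, so it acts on
$$K^i(X)\doteq H_c^{n+i}(T,Z_X),\qquad i\in\Z.$$

\begin{lem}\label{eig}
The space $K^i(X)$ is finite dimensional, and $F^*-k^i$ is nilpotent on it. Moreover
$$\sum_i\dim K^i(X)\,u^i=\tM_X(u+2,0).$$
\end{lem}

\begin{proof}
We argue by induction on $|X|$, for all groups $\Gamma$ at once.

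Let $X$ be empty. By \eqref{HA}, $T\simeq E\times(\mathbb{S}^1)^n\times\R^n$, where the group $E$ has order $m(\emptyset)$. The map $F$ is the identity on $E$ and has degree $k$ on each circle. On $\R^n$ it is a positive dilation, which acts trivially on $H_c^n(\R^n)=\Q$. Thus $K^i(\emptyset)\simeq H^i\big(E\times(\mathbb{S}^1)^n\big)$ has dimension $m(\emptyset)\binom{n}{i}$, and $F^*$ acts on it as $k^i$. This agrees with $\tM_\emptyset(u+2,0)=m(\emptyset)(u+1)^n$.

Otherwise pick $\lambda\in X$. The multiplicities of $X_1$ and $X_2$ are among those of $X$, so $N$ is admissible for both lists. The arrangement of $X_2$ lies in $H_\lambda=\Hom(\Gamma/\gen{\lambda},\C^*)$, and $Z_{X_2}=H_\lambda\cap Z_{X_1}$. Since $Z_X\setminus Z_{X_1}=H_\lambda\setminus Z_{X_2}$, restriction identifies $H_c^*(Z_X,Z_{X_1})$ with $H_c^*(H_\lambda,Z_{X_2})$. The triple $(T,Z_X,Z_{X_1})$ therefore gives an exact sequence
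$$\cdots\to K^i(X)\to K^i(X_1)\xrightarrow{\ \rho\ }H_c^{n+i}(H_\lambda,Z_{X_2})\to K^{i+1}(X)\to\cdots$$
all of whose maps commute with $F^*$.

If $\lambda\notin\Gamma_t$, then $\Gamma/\gen{\lambda}$ has rank $n-1$, and the target of $\rho$ is $K^{i+1}(X_2)$. By induction, $F^*-k^i$ is nilpotent on the source of $\rho$. It is invertible on the target, where the only eigenvalue of $F^*$ is $k^{i+1}\neq k^i$. Hence $\rho=0$, and we get exact sequences
$$0\to K^i(X_2)\to K^i(X)\to K^i(X_1)\to0.$$

If $\lambda\in\Gamma_t$, the target of $\rho$ is $K^i(X_2)$. Now $H_\lambda$ is a union of components of $T$, so $\rho$ is the projection onto a direct summand, and we get exact sequences
$$0\to K^i(X)\to K^i(X_1)\to K^i(X_2)\to0.$$

In both cases finite dimensionality and the nilpotence of $F^*-k^i$ pass to $K^i(X)$. The dimensions obey the recursion of Theorem \ref{rec} at $y=0$, which proves the formula.
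\end{proof}

Let $P(q)\doteq\sum_j\dim H_j(\rx)\,q^j$ be the Poincar\'e polynomial of $\rx$.

\begin{te}\label{poi}
$$P(q)=q^n\,\tM_X\left(\frac{2q+1}{q},0\right).$$
\end{te}

\begin{proof}
The complement $\rx$ is an oriented $2n$-manifold, so excision and duality give $K^i(X)\simeq H_{n-i}(\rx)$. Set $u=1/q$ in Lemma \ref{eig} and multiply by $q^n$.
\end{proof}

Evaluating at $q=-1$, and comparing with Theorem \ref{cha}, we recover two consequences drawn in \cite{Mo}.

\begin{co}
The Euler characteristic of $\rx$ is $(-1)^n\tM_X(1,0)$. If $X$ has no torsion elements, then
$$P(q)=(-q)^n\chi\left(-\frac{q+1}{q}\right).$$
\end{co}

\begin{ex}
Let $X=\{d\}$ in $\Z$, with $d\geq1$. Then $\rx$ is $\C^*$ with the $d$-th roots of unity removed, and $M_X=x+d-1$. The space $K^0(X)$ is an extension of $H_c^1(\C^*)=\Q$ by $K^0(X_2)=\Q^d$, and $F^*$ has eigenvalue $1$ on it. The space $K^1(X)\simeq H_c^2(\C^*)=\Q$ has eigenvalue $k$. Thus $P(q)=1+(d+1)q$. The alternating sum of the traces is $k-(d+1)=\chi(N)$. This is the number of fixed points of $F$ in $\rx$, which are the points counted in the proof of Theorem \ref{cha}.
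\end{ex}

\end{document}
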